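\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\setenumerate{label=(\roman*)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Char}[1]{\mathbf{1}\left(#1\right)}

\title{The Size of Linear Characterizations of the\\ Random Attention and Utility Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a linear program must be to characterize the set-monotone and stable random attention and utility model of \citet{KA}. With $n$ alternatives and complete data, the minimal number of inequalities is $n!\,2^{n+o(n)}$, whatever latent variables are allowed. We give a program of this size. For incomplete data, our program has size $n!$ times a polynomial in the size of the data, and $(n!)^{1-o(1)}$ inequalities can be necessary even with polynomially many menus. Without latent variables, complete data require $2^{2^{n+o(n)}}$ inequalities. Hence, the model has no compact characterization of the Block--Marschak kind.
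\end{abstract}

\section{Introduction}

The random utility model (RUM) has two classical characterizations. The one of \citet{MR} is a linear program with an unknown for each of the $n!$ preference orders over $n$ alternatives. The one of \citet{BM} and \citet{Falmagne} applies to complete data and consists of $n2^{n-1}$ inequalities, one for each choice probability. The second shows that the analyst need not enumerate preferences. Together with its network-flow form \citep{Fiorini}, it underlies recent tests of RUM \citep{Turansick,CSZ}.

\citet{KA} extend RUM to decision makers (DMs) with limited consideration. In their random attention and utility model (RAUM), attention is set-monotone and the distribution of preferences is stable across menus. Their main result (their Theorem~1) is an analogue of the first characterization: data are consistent with the model if and only if a system $g=Gv$ has a nonnegative solution. The vector $v$ has more than $n!\,(2^n-1)^2$ entries. Even after removing those that are fixed at zero, more than $n!\,(3^n-2^n)$ remain. This raises two questions. How far can the system be reduced? And is there an analogue of the second characterization?

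This paper answers both. First, we give an equivalent program that uses no consideration sets, and only the observed menus and their truncations. It has at most $n!\,nN^2$ inequalities, where $N$ is the number of observed choice probabilities. For complete data it has $n!\,n(n+3)2^{n-3}$. Second, and this is our main result, every linear program that characterizes complete data has at least
\[
n!\,2^{\,n-O(n^{2/3}\log^2 n)}
\]
inequalities. Thus, neither the factor $n!$ nor the base $2$ can be improved. The bound is unconditional and allows arbitrary latent variables and real coefficients. Third, inequalities stated in terms of choice probabilities alone must be doubly exponential in number. Finally, under the Strong Exponential Time Hypothesis, the factor $n!$ is essentially unavoidable for any algorithm.

Besides \citet{KA}, the closest work is \citet{CMMS}. They characterize monotone attention with a single preference order and relate it to mixtures of the attention filters of \citet{MNO}. Our Lemma~\ref{lem:types} restates these results. For complete data, our upper bound follows by combining them with the formulation of \citet{Balas} for a union of polytopes. The supplement to \citet{CMMS} also treats incomplete data with a single preference order, using inequalities indexed by collections of menus. Our truncation argument needs only polynomially many inequalities per order. \citet{CCMM} allow heterogeneous preferences under different restrictions on attention, and there the Block--Marschak inequalities do lead to a characterization.

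\citet{dCR} show that testing deterministic limited attention on incomplete data is NP-hard. That finding does not separate RAUM from RUM, which is also hard to test on incomplete data. Our lower bounds hold for complete data, where both RUM and the model of \citet{CMMS} are easy to test. We are not aware of earlier lower bounds on the size of characterizations of RAUM.

Our proofs use the theory of extended formulations. We rely on the factorization argument of \citet{Yannakakis}, its connection with unique disjointness \citep{FMPTW}, and a counting lemma of \citet{KWa}. We also use the hiding sets of \citet{KWb}. Storing about $\log n$ bits in the position of one element of an order is a device from the literature on ordering problems \citep{KG}. The new ingredients are a design of menus that exposes almost the entire preference order, and an argument that multiplies the disjointness bound by a rank bound.

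Section~\ref{sec:model} describes the model. Section~\ref{sec:char} presents the smaller characterization. Section~\ref{sec:size} states the lower bounds, and Section~\ref{sec:conclusion} concludes. Proofs are collected in Appendix~\ref{app}.

\section{Model}\label{sec:model}

The choice set $X$ has $n$ elements, and $\X=2^X\setminus\{\emptyset\}$ is the set of all menus. The analyst observes a nonempty collection $\A\subseteq\X$ and a data set $\rho=(\rho_A)_{A\in\A}$, where $\rho_A\in\Delta(A)$ is a probability distribution on $A$. The data set has $N=\sum_{A\in\A}|A|$ entries. It is complete if $\A=\X$.

Let $U$ be the set of linear orders on $X$, and let $L_\succ(a)=\{a\}\cup\{b:a\succ b\}$. We write $A-b$ for $A\setminus\{b\}$, and $Y\succ a$ if $b\succ a$ for all $b\in Y$. Logarithms are in base $2$, and asymptotic statements refer to $n\to\infty$.

We state the model in the mixture form given in Section~3 of \citet{KA}.

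\begin{definition}[RAUM]
A data set $\rho$ admits a (set-monotone and stable) RAUM representation with preference distribution $\pi^*\in\Delta(U)$ if there are distributions $\lambda_{A,\succ}$ over the nonempty subsets of $A$, for all $A\in\X$ and ${\succ}\in U$, such that $\lambda_{A,\succ}(D)\geq\lambda_{B,\succ}(D)$ whenever $D\subseteq A\subseteq B$, and
\[
\rho_A(a)=\sum_{\succ}\pi^*(\succ)\sum_{D\subseteq A}\lambda_{A,\succ}(D)\Char{a\text{ is $\succ$-best in }D}
\]
for all $a\in A\in\A$. The set of data sets that admit such a representation for some $\pi^*$ is denoted by $R(\A)$.
\end{definition}

We call a complete data set $q$ \emph{$\succ$-monotone} if
\[
q_A(a)\leq q_{A-b}(a)\quad\text{whenever }a,b\in A\text{ and }b\succ a.
\]
A \emph{type} for $\succ$ is a choice function $c$ on $\X$ such that
\begin{equation}\label{eq:type}
c(A-b)=c(A)\quad\text{whenever }b\in A\text{ and }b\succ c(A).
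\end{equation}
We identify $c$ with the data set whose entries are $\Char{c(A)=a}$. A type is a type for some order.

\begin{lemma}[\citealp{CMMS}]\label{lem:types}
\leavevmode
\begin{enumerate}
\item $\rho$ admits a RAUM representation with $\pi^*$ if and only if there are $\succ$-monotone $q^\succ$, ${\succ}\in U$, such that $\rho_A=\sum_\succ\pi^*(\succ)q^\succ_A$ for all $A\in\A$.
\item $R(\A)$ is the convex hull of the restrictions of types to $\A$.
\end{enumerate}
\end{lemma}

We next specify what counts as a characterization.

\begin{definition}[Size]
A \emph{linear characterization} of $R(\A)$ is a finite system of linear equations and weak inequalities, in $\rho\in\mathbb{R}^N$ and latent variables $v$, that has a solution $v$ exactly when $\rho\in R(\A)$. Its \emph{size} is the number of inequalities, including sign restrictions. The minimal size is denoted by $s(\A)$.\footnote{This is the extension complexity of $R(\A)$. A system that is correct only when $\rho$ is a data set becomes a linear characterization after adding equations and $N$ sign restrictions. This affects none of our lower bounds.}
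\end{definition}

For a system $g=Gv$ with $v\geq0$, the size is the number of columns of $G$. Unobserved choice probabilities can be treated as latent variables, so $s(\A)\leq s(\X)$. For RUM, the corresponding minimal size is at most $n2^{n-1}$ for every $\A$.

\section{Characterization of RAUM from Observed Menus}\label{sec:char}

Lemma~\ref{lem:types} removes consideration sets but still refers to every menu. One cannot simply drop the unobserved menus, a pitfall stressed by \citet{dCR}.

\begin{example}\label{ex}
Let $\A=\{\{a,b,x\},\{a,b,y\}\}$ and $x\succ y\succ a\succ b$. The two menus are not nested. Nevertheless, every $\succ$-monotone $q$ satisfies
\[
q_{\{a,b,x\}}(a)+q_{\{a,b,y\}}(b)\leq q_{\{a,b\}}(a)+q_{\{a,b\}}(b)=1.
\]
\end{example}

The menu $\{a,b\}$ in Example~\ref{ex} is obtained by deleting the top of an observed menu. Such menus turn out to be the only ones needed. Define the set of \emph{truncations}
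\[
\A_\succ=\{A\cap L_\succ(a)\::\:a\in A\in\A\}.
\]
It contains $\A$ and has at most $N$ members. Let $v_A(\succ,a)$ stand for the share of DMs who have preferences $\succ$ and choose $a$ from $A$. These shares must reproduce the data, respect stability, and be monotone:
\begin{align}
\textstyle\sum_{\succ}v_A(\succ,a)&=\rho_A(a) &&\text{for }a\in A\in\A,\label{eq:fit}\\
\textstyle\sum_{a\in A}v_A(\succ,a)&=\pi^*(\succ) &&\text{for }{\succ}\in U,\ A\in\A_\succ,\label{eq:stab}\\
v_B(\succ,a)&\leq v_A(\succ,a) &&\text{for }{\succ}\in U,\ A,B\in\A_\succ,\ a\in A\subsetneq B,\ B\setminus A\succ a.\label{eq:mon}
\end{align}

\begin{theorem}\label{thm:upper}
For any data set $\rho$ and any $\pi^*\in\Delta(U)$, the following statements are equivalent:
\begin{enumerate}
\item $\rho$ admits a RAUM representation with preference distribution $\pi^*$.
\item The system \eqref{eq:fit}--\eqref{eq:mon} has a nonnegative solution.
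\end{enumerate}
Consequently, $s(\A)\leq n!\,\min\{nN^2,\;n(n+3)2^{n-3}\}$.
\end{theorem}

The equivalence holds for each $\pi^*$ separately, so the system also gives the sharp identified set for the distribution of preferences. After eliminating $\pi^*$ and adding slack variables, it takes the form $g=Gv$, $v\geq0$, with a known matrix of entries $-1$, $0$, and $1$. It can therefore replace the system of \citet{KA} in their testing procedure. For complete data with $n=6$ it has $311{,}040$ columns, against the $4.4$ million that they report.

\section{Minimal Size of a Characterization}\label{sec:size}

\subsection*{Characterizations with Latent Variables}

The program in Theorem~\ref{thm:upper} has a separate block for each preference order. One might hope that different orders could share their variables, as they do in the flow formulation of RUM. Our main theorem shows that almost nothing can be saved.

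\begin{theorem}\label{thm:main}
The following bounds hold, with absolute implied constants.
\begin{enumerate}
\item For complete data,
\[
n!\,2^{\,n-O(n^{2/3}\log^2n)}\;\leq\; s(\X)\;\leq\; n!\,n(n+3)2^{n-3}.
\]
In particular, $s(\X)=n!\,2^{n+o(n)}$.
\item For every $1\leq M<2^n$, some $\A$ with at most $M+2^{O(n^{2/3}\log n)}$ menus satisfies
\[
s(\A)\geq n!\,M\,2^{-O(n^{2/3}\log^2n)}.
\]
\item Some $\A$ with $O(n^6)$ menus, each with $O(\log n)$ alternatives, satisfies
\[
s(\A)\geq n!\,2^{-O(n\log\log n)}=(n!)^{1-o(1)}.
\]
\end{enumerate}
\end{theorem}

Complete data have $N=n2^{n-1}$ entries, so (i) rules out any linear characterization of size polynomial in $N$. By (ii) with $M=1$, Theorem~\ref{thm:upper} is also optimal up to a factor $2^{o(n)}$, in the worst case, among collections of $2^{o(n)}$ menus.

The proof has three steps. First, we set aside $o(n/\log n)$ alternatives to label menus. For any short list of comparisons among the remaining alternatives, we build a group of menus in which a certain choice is possible only if all the comparisons hold. Second, we describe a preference order by $O(n^{2/3})$ short pieces and write valid inequalities that count how many of the pieces are marked. The pattern of binding inequalities is that of unique disjointness. It implies that each inequality of a characterization can serve only $2^{o(n)}$ orders on average. Third, we attach $2^{n-o(n)}$ further menus in such a way that the slacks for each fixed order form a nonsingular matrix of that dimension. Each order therefore needs $2^{n-o(n)}$ inequalities, and the two bounds multiply.

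\subsection*{Characterizations without Latent Variables}

The Block--Marschak inequalities involve only choice probabilities. Such a description of RAUM exists, because $R(\X)$ is a polytope, but it is much larger than the program in Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:facets}
The minimal size $f_n$ of a linear characterization of $R(\X)$ without latent variables satisfies
\[
n-O(n/\log n)\;\leq\;\log\log f_n\;\leq\; n+O(\log n).
\]
\end{theorem}

\subsection*{Computational Aspects of Testing}

A test need not be a single linear program. It could, for instance, generate columns as needed. The next result covers all deterministic algorithms, at the cost of a standard conjecture. The Strong Exponential Time Hypothesis \citep[SETH;][]{IP} asserts that for every $\delta>0$ there is $\kappa$ such that $\kappa$-SAT with $\nu$ variables cannot be solved in time $O(2^{(1-\delta)\nu})$. Let $\langle\rho\rangle$ be the number of bits in a complete data set with rational entries.

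\begin{proposition}\label{prop:seth}
Whether $\rho\in R(\X)$ can be decided in time $n!\,\langle\rho\rangle^{O(1)}$. Under SETH, it cannot be decided in time $(n!)^{1-\varepsilon}\langle\rho\rangle^{O(1)}$ for any $\varepsilon\in(0,1)$.
\end{proposition}

\section{Conclusions}\label{sec:conclusion}

We have reduced the characterization of \citet{KA} and shown that, for complete data, the reduced program is optimal up to a factor $2^{o(n)}$. RUM and the single-preference model of \citet{CMMS} each have a compact description, while their common generalization has none. Substantially smaller exact linear tests must therefore restrict preferences, attention, or the observed menus. We have not determined the $2^{o(n)}$ factor. Our worst-case bounds also differ when the number of menus is $2^{\alpha n}$ with $0<\alpha<1$, and they do not address approximate characterizations.

\appendix
\section{Proofs}\label{app}

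\subsection{Proof of Lemma~\ref{lem:types}}

We include a proof for completeness. Fix $\succ$ and write $L=L_\succ$.

\emph{Proof of (i).} Let $q$ be generated by $\succ$ and a set-monotone attention rule, and let $b\succ a$. A consideration set $D\subseteq A$ with best element $a$ excludes $b$, so it is at least as likely in $A-b$ as in $A$. Hence, $q$ is $\succ$-monotone.

Conversely, given a $\succ$-monotone $q$, put $\lambda_{A,\succ}(A\cap L(a))=q_A(a)$ for $a\in A$, and give all other sets probability zero. This rule generates $q$. If $D=A\cap L(a)$ and $b\in A\setminus D$, then $b\succ a$ and $D=(A-b)\cap L(a)$. Thus, $\lambda_{A-b,\succ}(D)=q_{A-b}(a)\geq\lambda_{A,\succ}(D)$, which gives set-monotonicity.

\emph{Proof of (ii).} Mixtures of types for $\succ$ are $\succ$-monotone. It remains to write a $\succ$-monotone $q$ as such a mixture. We construct finite unions of half-open intervals $E(a,A)\subseteq[0,1)$, of length $q_A(a)$, that are pairwise disjoint for each $A$. We proceed from the worst $a$ to the best.

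If $a$ is best in $P$, let $E(a,P)$ be the complement of $\bigcup_{a'\in P-a}E(a',P)$. For any other $A\ni a$, put $P=A\cap L(a)$, and let $E(a,A)$ be the leftmost part of $E(a,P)$ of length $q_A(a)\leq q_P(a)$. Then $E(a,A)\subseteq E(a,A-b)$ whenever $b\succ a$. If $a'\in A$ and $a\succ a'$, the same property for $a'$ gives $E(a',A)\subseteq E(a',P)$. The latter set is disjoint from $E(a,P)\supseteq E(a,A)$, so disjointness is preserved.

For each $A$, these sets partition $[0,1)$. For $\omega\in[0,1)$, let $c_\omega(A)=a$ if $\omega\in E(a,A)$. Each $c_\omega$ is a type for $\succ$, and $q=\int_0^1c_\omega\,d\omega$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

If (i) holds, take $v_A(\succ,a)=\pi^*(\succ)q^\succ_A(a)$, with $q^\succ$ from Lemma~\ref{lem:types}.

Assume (ii). Fix $\succ$ with $\pi^*(\succ)>0$, and put $q_A(a)=v_A(\succ,a)/\pi^*(\succ)$ for $A\in\A_\succ$. By Lemma~\ref{lem:types}, it suffices to extend $q$ to a complete $\succ$-monotone data set. For $a\in Y\in\X$, define
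\[
\underline q_Y(a)=\max\{q_B(a)\::\:B\in\A_\succ,\ Y\subseteq B,\ B\setminus Y\succ a\},
\]
where the maximum of the empty set is zero. By \eqref{eq:mon}, $\underline q_Y=q_Y$ for $Y\in\A_\succ$. By definition, $\underline q_Y(a)\leq\underline q_{Y-b}(a)$ if $b\succ a$.

We claim that $\sum_a\underline q_Y(a)\leq1$. Suppose that some term is positive. Let $a^*$ be the best element with $\underline q_Y(a^*)>0$, and let $B^*$ attain this maximum. Then
\[
P=Y\cap L_\succ(a^*)=B^*\cap L_\succ(a^*)
\]
belongs to $\A_\succ$, because a truncation of a truncation is a truncation. If $\underline q_Y(a)>0$ is attained by $B$, then $a\in P\subseteq Y\subseteq B$ and $B\setminus P\succ a$. So $\underline q_Y(a)\leq q_P(a)$ by \eqref{eq:mon}. Summing over $a$ proves the claim.

Now add the missing mass $1-\sum_a\underline q_Y(a)$ to the best element of each $Y$. This changes nothing on $\A_\succ$. The best element of a menu never appears on the smaller side of a $\succ$-monotonicity inequality. Hence, the result is the required extension.

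To bound the size, treat $\pi^*$ as latent and add the equation $\sum_\succ\pi^*(\succ)=1$. Its nonnegativity follows from \eqref{eq:stab}. For each order there are at most $nN+n\binom N2\leq nN^2$ inequalities. If $\A=\X$, then \eqref{eq:mon} is needed only for $|B\setminus A|=1$. This leaves $n2^{n-1}+\binom n22^{n-2}=n(n+3)2^{n-3}$ inequalities per order. Finally, $s(\A)\leq s(\X)$. \qed

\subsection{A Design of Menus}\label{app:design}

Fix a \emph{core} $C\subseteq X$ with $m\geq2$ elements. A \emph{comparison} is a pair $e=(x,x')$ of distinct core elements. It holds under $\succ$ if $x\succ x'$. A \emph{condition} is a set of comparisons, and it holds if all of them do.

The design has two inputs. The first is a finite set $\Gamma$ of at least two \emph{probes}. Each probe $\gamma$ has a condition $\sigma_\gamma$ and a \emph{key} $\ell_\gamma\in C\cup\{u\}$, where $u$ is an alternative outside the core. The second is a nonempty family $\T$ of subsets of $C$, all of the same size $h\geq1$.

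Let $r_1=\lceil\log|\Gamma|\rceil$ and $r_2=\lceil2\log m\rceil$, and assume that
\begin{equation}\label{eq:room}
n\geq m+2r_1+2r_2+4.
\end{equation}
Outside the core, choose four alternatives $o,t,u,w$ and two further disjoint sets of \emph{tags}, $\Theta_1$ and $\Theta_2$, of sizes $2r_1$ and $2r_2$. Since $\binom{2r}{r}\geq2^r$, we can give each probe its own $r_1$-subset $\tau_\gamma\subset\Theta_1$, and each comparison its own $r_2$-subset $\theta_e\subset\Theta_2$. The design $\A$ consists of the menus
\begin{align*}
&F_x=\{o,t,w,x\}\ \text{ and }\ F_x-o &&\text{for }x\in C\cup\Theta_1\cup\Theta_2,\\
&H_\gamma=\{o,t,\ell_\gamma\}\cup\tau_\gamma &&\text{for }\gamma\in\Gamma,\\
&A_{\gamma,e}=H_\gamma\cup\theta_e\cup\{x,x'\}\ \text{ and }\ A_{\gamma,e}-x' &&\text{for }\gamma\in\Gamma,\ e=(x,x')\in\sigma_\gamma,\\
&B_T=\{o,t\}\cup\Theta_1\cup T &&\text{for }T\in\T.
\end{align*}
Thus, $|\A|\leq2n+(1+2m^2)|\Gamma|+|\T|$.

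Call a type $c$ \emph{good} if, for all these menus,
\begin{equation}\label{eq:good}
c(F_x)=x,\quad c(F_x-o)\neq x,\quad c(A_{\gamma,e})\in\{o,x\},\quad c(A_{\gamma,e}-x')\neq x.
\end{equation}
Let $\Psi(\rho)$ be the sum of the entries of $\rho$ that correspond to choices forbidden by \eqref{eq:good}. By Lemma~\ref{lem:types}, $\{\rho\in R(\A):\Psi(\rho)=0\}$ is the convex hull of the restrictions of good types. Define the affine functions
\[
Z_\gamma(\rho)=1-\rho_{H_\gamma}(o),\qquad z_T(\rho)=\rho_{B_T}(o).
\]

\begin{lemma}\label{lem:design}
\leavevmode
\begin{enumerate}
\item Let $c$ be a good type for $\succ$ with $Z_\gamma(c)=1$. Then $\sigma_\gamma$ holds under $\succ$, and $z_T(c)=0$ for every $T\in\T$ that contains $\ell_\gamma$.
\item For every linear order $\rhd$ on $C$ and every $T'\in\T$, there is a good type $c$ such that, for all $T\in\T$ and $\gamma\in\Gamma$,
\[
z_T(c)=\Char{T=T'},\qquad Z_\gamma(c)=\Char{\sigma_\gamma\text{ holds under }\rhd\text{ and }\ell_\gamma\notin T'}.
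\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $c(F_x)=x\neq c(F_x-o)$, \eqref{eq:type} gives $x\succ o$ for every core element or tag $x$. So if $o$ is chosen from a menu, it is still chosen after core elements and tags are deleted. Such deletions lead to $H_\gamma$ from each $A_{\gamma,e}$, and from each $B_T$ with $\ell_\gamma\in T$. As $c(H_\gamma)\neq o$, none of these menus has choice $o$. In particular, $c(A_{\gamma,e})=x\neq c(A_{\gamma,e}-x')$ for each $e=(x,x')\in\sigma_\gamma$. By \eqref{eq:type}, $x\succ x'$.

(ii) Let $\succ$ rank $t$ first, the core next in the order $\rhd$, then all other alternatives except $w$ and $o$, then $w$, and $o$ last. Call $\gamma$ \emph{on} if $\sigma_\gamma$ holds under $\rhd$ and $\ell_\gamma\notin T'$, and \emph{off} otherwise. We call the following pairs \emph{seeds}:
\begin{itemize}
\item $(x,F_x)$ for every core element or tag $x$;
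\item $(x,A_{\gamma,e})$ for $\gamma$ on and $e=(x,x')\in\sigma_\gamma$;
\item $(o,H_\gamma)$ and $(o,A_{\gamma,e})$ for $\gamma$ off and $e\in\sigma_\gamma$, and $(o,B_{T'})$.
\end{itemize}
A seed $(a,Y)$ \emph{covers} the menus $A$ with $Y\cap L_\succ(a)\subseteq A\subseteq Y$. Put $c(A)=a$ if a seed $(a,Y)$ covers $A$. If no seed covers $A$, let $c(A)$ be the $\succ$-best element of $A$.

This is well defined. A menu covered by $(x,F_x)$ contains $w$ and $x$, and no other seed menu contains both. A menu covered by a seed of the second kind contains $\tau_\gamma\cup\theta_e$, and $A_{\gamma,e}$ is the only seed menu that contains this set. All other seeds prescribe the same choice, $o$.

If $b\in A$ and $b\succ c(A)$, then $A$ is covered by a seed, and this seed also covers $A-b$. So $c$ is a type.

We check \eqref{eq:good}. The first and third requirements hold by construction. Every covered menu contains $o$, so $c(F_x-o)=t$. The menu $A_{\gamma,e}-x'$ contains $\tau_\gamma\cup\theta_e$, so only the seed on $A_{\gamma,e}$ can cover it. If $\gamma$ is off, this seed covers it and the choice is $o$. If $\gamma$ is on, then $x\succ x'$, the menu is not covered, and the choice is $t$.

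Finally, $B_T$ contains all of $\Theta_1$, so it can be covered only by $(o,B_{T'})$. This happens exactly when $T=T'$. If $\gamma$ is off, then $c(H_\gamma)=o$. If $\gamma$ is on, then $H_\gamma$ is not contained in a seed menu of the third kind: the menus of off probes do not contain $\tau_\gamma$, and $B_{T'}$ does not contain $\ell_\gamma$. So $c(H_\gamma)\neq o$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

We use the following fact, established in the proof of Theorem~1 of \citet{KWa}.

\begin{lemma}[\citealp{KWa}]\label{lem:KW}
Let $\mathcal P$ and $\mathcal Q$ be families of subsets of a finite set $W$ such that $|P\cap Q|\neq1$ for all $P\in\mathcal P$ and $Q\in\mathcal Q$. Then at most $2^{|W|}$ pairs in $\mathcal P\times\mathcal Q$ are disjoint.
\end{lemma}

Let $\Sigma_1,\dots,\Sigma_k$ be finite sets of conditions, such that no order satisfies two members of the same $\Sigma_i$. Let $V$ be their disjoint union. Let $\Omega$ consist of the sets $y\subseteq V$ that have one member from each $\Sigma_i$ and whose members all hold under some common order on $C$.

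We use two kinds of probes. For $\sigma\in V$ and $\ell\in C$, the probe $(\sigma,\ell)$ has condition $\sigma$ and key $\ell$. For $\sigma\in\Sigma_i$ and $\sigma'\in\Sigma_{i'}$ with $i<i'$, the probe $\{\sigma,\sigma'\}$ has condition $\sigma\cup\sigma'$ and key $u$. Thus, $|\Gamma|\leq m|V|+|V|^2$.

\begin{lemma}\label{lem:product}
If $|\T|\geq2$ and \eqref{eq:room} holds, then the design with these probes satisfies
\[
s(\A)+1\;\geq\;\frac{|\Omega|\,|\T|}{hm\,(h+1)^k}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: valid inequalities.} Enumerate each $T\in\T$ as $T(1),\dots,T(h)$. A \emph{labeling} is a map $S:V\to\{0,1,\dots,h\}$. For every $T$ and $S$, define the affine function
\[
f_{T,S}=1-z_T-\sum_{\sigma:\,S(\sigma)\neq0}Z_{(\sigma,\,T(S(\sigma)))}+\binom k2-\sum_{\{\sigma,\sigma'\}:\,S(\sigma)S(\sigma')=0}Z_{\{\sigma,\sigma'\}},
\]
where the last sum runs over probes of the second kind.

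Let $c$ be a good type for $\succ$. Let $r$ be the number of $\sigma\in V$ that hold under $\succ$ and have $S(\sigma)\neq0$. By Lemma~\ref{lem:design}(i), the first sum is at most $r(1-z_T(c))$. In the second sum, each pair $i<i'$ contributes at most one, and $\binom r2$ of these pairs contribute zero. Hence,
\[
f_{T,S}(c)\geq(1-r)(1-z_T(c))+\binom r2\geq0.
\]
The last inequality is clear for $r\leq1$. For $r\geq2$ it follows from $1-r+\binom r2=\binom{r-1}2$. So $f_{T,S}\geq0$ on $\{\rho\in R(\A):\Psi(\rho)=0\}$.

\emph{Step 2: slacks.} For $y\in\Omega$, choose an order on $C$ under which all members of $y$ hold. No other member of $V$ holds under it. Let $c_{y,T'}$ be the good type that Lemma~\ref{lem:design}(ii) gives for this order and $T'$. With $r=|\{\sigma\in y:S(\sigma)\neq0\}|$, we have
\[
f_{T,S}(c_{y,T'})=\Char{T\neq T'}-\bigl|\{\sigma\in y:S(\sigma)\neq0,\ T(S(\sigma))\notin T'\}\bigr|+\binom r2 .
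\]
Call $(y,S)$ \emph{clean} if $S$ vanishes on $y$. We need two consequences of this formula.
\begin{enumerate}[label=(\alph*)]
\item If $(y,S)$ is clean, then $f_{T,S}(c_{y,T'})=\Char{T\neq T'}$.
\item If $S$ equals $j\neq0$ on one member of $y$ and vanishes on the others, and $T(j)\notin T'$, then $f_{T,S}(c_{y,T'})=0$.
\end{enumerate}

\emph{Step 3: factorization.} This step follows \citet{Yannakakis}. Take a linear characterization of size $s=s(\A)$ and add the equation $\Psi(\rho)=0$. The resulting system is feasible and implies $f_{T,S}\geq0$. By the affine Farkas lemma, on its solution set $f_{T,S}$ equals a nonnegative constant plus a nonnegative combination of the $s$ slacks. Evaluating at one fixed solution above each $c_{y,T'}$ gives
\begin{equation}\label{eq:factor}
f_{T,S}(c_{y,T'})=\sum_{p=0}^s\alpha_p(T,S)\,\beta_p(y,T'),\qquad\alpha_p,\beta_p\geq0.
\end{equation}
Call $p$ \emph{active} at a clean pair $(y,S)$ if $\alpha_p(T,S)\beta_p(y,T')>0$ for some $T,T'$.

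\emph{Step 4: each clean pair has many active indices.} Fix a clean pair. By (a), the left side of \eqref{eq:factor}, as a matrix in $(T,T')$, has zeros on the diagonal and ones elsewhere. This matrix is nonsingular because $|\T|\geq2$. Each active index contributes a matrix of rank one, and the other indices contribute zero. So at least $|\T|$ indices are active.

\emph{Step 5: each index is active at few clean pairs.} Fix $p$. For $j\in\{1,\dots,h\}$ and $x\in C$, let
\begin{align*}
\mathcal S_{j,x}&=\{S\::\:\alpha_p(T,S)>0\text{ for some }T\text{ with }T(j)=x\},\\
\mathcal Y_x&=\{y\::\:\beta_p(y,T')>0\text{ for some }T'\text{ with }x\notin T'\}.
\end{align*}
Suppose that $p$ is active at $(y,S)$, as witnessed by $T,T'$. Then $T\neq T'$ by (a). Since $|T|=|T'|$, some $x=T(j)$ is not in $T'$. Therefore, $(y,S)\in\mathcal Y_x\times\mathcal S_{j,x}$.

Now fix $j$ and $x$. By (b) and \eqref{eq:factor}, there is no pair in $\mathcal Y_x\times\mathcal S_{j,x}$ for which $S$ equals $j$ on one member of $y$ and vanishes on the others. Partition all labelings into classes according to the set $W=S^{-1}(\{0,j\})$ and the values of $S$ outside $W$. A class has $2^{|W|}$ members, each determined by $S^{-1}(j)\subseteq W$. For a given class, the families
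\[
\mathcal P=\{y\in\mathcal Y_x:y\subseteq W\},\qquad\mathcal Q=\{S^{-1}(j):S\in\mathcal S_{j,x}\text{ is in the class}\}
\]
satisfy the hypothesis of Lemma~\ref{lem:KW}. Their disjoint pairs correspond exactly to the clean pairs in $\mathcal Y_x\times\mathcal S_{j,x}$ with $S$ in the class. So the number of these clean pairs is at most the size of the class. Summing over classes, and then over $j$ and $x$, shows that $p$ is active at no more than $hm(h+1)^{|V|}$ clean pairs.

There are $|\Omega|(h+1)^{|V|-k}$ clean pairs. Steps 4 and 5 give
\[
(s+1)\,hm\,(h+1)^{|V|}\geq|\T|\,|\Omega|\,(h+1)^{|V|-k}.\qedhere
\]
\end{proof}

We now choose the parameters. Throughout, $n$ is large and $K_0$ is a sufficiently large constant.

\emph{Proof of (ii).} Let $m=n-\lceil K_0n^{2/3}\log n\rceil$. Split $C$ into $\lceil n^{1/3}\rceil$ nonempty groups of size at most $\lceil n^{2/3}\rceil$. For each pair of groups, let $\Sigma_i$ be the set of linear orders on their union, each viewed as the set of comparisons that it makes. Then $k\leq n^{2/3}$. An order on $C$ is determined by its restrictions to these unions, so
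\[
|\Omega|=m!\geq n!\,n^{m-n}.
\]
Moreover, $|V|\leq k\,(2\lceil n^{2/3}\rceil)!$. Hence, $\log|\Gamma|=O(n^{2/3}\log n)$ with a constant that does not depend on $K_0$, and \eqref{eq:room} holds.

Let $h=\lfloor m/2\rfloor$, and let $\T$ consist of $\min\{\max\{M,2\},\binom mh\}$ subsets of size $h$. The design has at most $M+2^{O(n^{2/3}\log n)}$ menus. Since $\binom mh\geq2^m/(m+1)$ and $M<2^n$, we have $|\T|\geq M2^{m-n}/n$. Lemma~\ref{lem:product} gives
\[
s(\A)+1\geq\frac{n!\,M}{(2n)^{n-m}\,n^{k+3}}=n!\,M\,2^{-O(n^{2/3}\log^2n)}.
\]

\emph{Proof of (i).} Apply (ii) with $M=2^n-1$ and use $s(\X)\geq s(\A)$. The upper bound is in Theorem~\ref{thm:upper}.

\emph{Proof of (iii).} Let $C=\{x_1,\dots,x_k\}\cup\{b_1,\dots,b_{d-1}\}$. Let $\Sigma_i$ consist of the $d$ linear orders obtained by inserting $x_i$ into the chain $b_1\succ\dots\succ b_{d-1}$. We call them the \emph{places} of $x_i$. Every combination of places is realized by some order on $C$, so $|\Omega|=d^k$.

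Take $d=\lceil n/\log n\rceil$, $k=n-d-\lceil K_0\log n\rceil$, and $h=1$, and let $\T$ consist of two singletons. Then $|\Gamma|=O(n^4)$, so \eqref{eq:room} holds. The design has $O(n^6)$ menus of size $O(\log n)$. By Lemma~\ref{lem:product},
\[
\log(s(\A)+1)\geq k\log(d/2)-\log n=n\log n-O(n\log\log n).
\]
Since $n!\leq n^n$, the result follows. \qed

\subsection{Proof of Theorem~\ref{thm:facets}}

A $d$-dimensional polytope whose vertices have $0/1$ coordinates has $O(d!)$ facets \citep{FKR}. By Lemma~\ref{lem:types}, this applies to $R(\X)$ with $d\leq n2^{n-1}$, which gives the upper bound. For the lower bound, we construct many data sets outside $R(\X)$ whose pairwise midpoints are inside it.

Let $m$ be the least integer with $m!\geq2^n$, so that $m=O(n/\log n)$. Let $K=2^{n-m-4}$, which is at least $2$ for large $n$. Partition $X$ into $C$, $\Theta$, and $\{o,t\}$, with $|C|=m$. Choose distinct orders $\rhd_1,\dots,\rhd_K$ on $C$. Choose $2K+1$ distinct subsets of $\Theta$, denoted by $\tau_*$ and $\tau_{ij}$ for $1\leq i\leq K$ and $j\in\{0,1\}$. The \emph{class} of $\tau\subseteq\Theta$ consists of the menus $\{o,t\}\cup\tau\cup Y$ with $Y\subseteq C$. Fix an order $\succ_0$ on $X$ that ranks $o$ first and $t$ second.

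On the class of $\tau_*$, let $c_0$ choose the $\succ_0$-best element of $Y$, or $t$ if $Y=\emptyset$. On every other menu, let $c_0$ choose the $\succ_0$-best element. For $J\subseteq\{0,1\}$, let $c_{i,J}$ agree with $c_0$ except on the classes of $\tau_{ij}$, $j\in J$. On these classes, writing $\rhd_i$ as $x_1\rhd_i\dots\rhd_ix_m$, it chooses $x_p$ for the least $p$ with $x_p,x_{p+1}\in Y$. It chooses $t$ if there is no such $p$. In particular, $c_{i,\emptyset}=c_0$.

Each $c_{i,J}$ is a type for the order that ranks $C$ first according to $\rhd_i$, then $t$, then $o$, then $\Theta$. To verify \eqref{eq:type}, consider three cases.
\begin{itemize}
\item In the class of $\tau_*$ and in the modified classes, the choice lies in $C\cup\{t\}$. Any better element lies in $C$, and deleting it changes neither the class nor the choice.
\item If a menu lacks $o$ or $t$, so do its subsets, and all these choices maximize $\succ_0$.
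\item In any other menu, the choice is $o$. Deleting a better element either preserves the class or removes $t$, and $o$ is still chosen.
\end{itemize}

Let $\eta=2/(2K-1)$. For $\xi\in\{0,1\}^K$, put
\[
\rho^\xi=c_0+\eta\sum_{i=1}^K\bigl(c_{i,\{\xi_i\}}-c_0\bigr).
\]
This is a data set, because $\eta\leq1$ and different terms modify different classes.

We claim that $\rho^\xi\notin R(\X)$. Otherwise, $\rho^\xi$ is a mixture of types. Let $c$ be one of them with positive weight, and let $\succ$ be its order. Then $c$ makes only choices that have positive probability under $\rho^\xi$. For $x\in C$, it chooses $x$ from $\{o,t,x\}\cup\tau_*$ and $t$ from $\{t,x\}\cup\tau_*$. Hence, $x\succ o$.

Put $H_i=\{o,t\}\cup\tau_{i\xi_i}$ and suppose that $c(H_i)\neq o$. List $C$ according to $\rhd_i$ as above. By \eqref{eq:type}, $c(H_i\cup\{x_p,x_{p+1}\})\neq o$, so this choice is $x_p$. But $c(H_i\cup\{x_p\})\in\{o,t\}$, so $x_p\succ x_{p+1}$ for every $p<m$. Thus, $\succ$ agrees with $\rhd_i$ on $C$, which can happen for at most one $i$. It follows that $\sum_i(1-\rho^\xi_{H_i}(o))\leq1$. This sum equals $K\eta>1$, which proves the claim.

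Now let $\xi\neq\xi'$. Since $c_{i,\{0\}}+c_{i,\{1\}}=c_{i,\{0,1\}}+c_0$,
\[
\frac{\rho^\xi+\rho^{\xi'}}2=c_0+\eta\sum_{i:\,\xi_i=\xi_i'}\bigl(c_{i,\{\xi_i\}}-c_0\bigr)+\frac\eta2\sum_{i:\,\xi_i\neq\xi_i'}\bigl(c_{i,\{0,1\}}-c_0\bigr).
\]
The weights in the two sums add up to at most $\eta(K-1/2)=1$. So the midpoint is in $R(\X)$.

Each $\rho^\xi$ is an affine combination of types, so it satisfies every equation that is valid on $R(\X)$. It must therefore violate one of the inequalities of the characterization. No valid inequality is violated by two of these points, because their midpoint would violate it too. Hence, $f_n\geq2^K$. \qed

\subsection{Proof of Proposition~\ref{prop:seth}}

We use two results of \citet[Sections~6.4 and~4.3]{GLS}. First, membership in a polytope with $0/1$ vertices reduces in polynomial time to linear optimization over it. Second, given a membership oracle for a convex body, a ball inside it, and a ball containing it, a linear function can be maximized over the body to any prescribed precision. The number of steps and oracle calls is polynomial in the dimension and in the encoding length of these inputs.

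A linear function can be maximized over $R(\X)$ by solving, for each $\succ$, a linear program with $2^{O(n)}$ constraints over the $\succ$-monotone data sets. As $\langle\rho\rangle\geq2^n-1$, the first result gives the first statement.

Suppose that membership can be decided in time $(n!)^{1-\varepsilon}\langle\rho\rangle^{O(1)}$. The data set $\rho_A(a)=1/|A|$ satisfies all sign and $\succ$-monotonicity inequalities with slack at least $n^{-2}$. After one coordinate per menu is dropped, $R(\X)$ therefore contains a ball of radius $n^{-O(1)}$ around this point, and it lies in the unit cube. Consider an affine function with integer coefficients of $O(n)$ bits. Its maximum over $R(\X)$ is an integer. By the second result, this maximum can be computed in time $(n!)^{1-\varepsilon}2^{O(n)}$.

Fix $\kappa$, and take a $\kappa$-SAT instance with $\nu$ variables and distinct clauses. Use the core and the places from the proof of Theorem~\ref{thm:main}(iii), now with $d$ the largest power of two not exceeding $\nu/\log^2\nu$, and $k=\lceil\nu/\log d\rceil$. Let the place of each $x_i$ encode the values of $\log d$ variables.

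A clause depends on the places of at most $\kappa$ of the $x_i$. For each combination of these places that satisfies the clause, create a probe with key $u$ whose condition is the union of the places. Let $\T$ consist of one singleton. There are $\nu^{O(1)}$ probes, so the design of Appendix~\ref{app:design} fits in a choice set with
\[
n=k+d+O(\log\nu)=(1+o(1))\,\nu/\log\nu
\]
alternatives. In particular, $n!\leq2^{(1+o(1))\nu}$.

Maximize $\sum_\gamma Z_\gamma-(|\Gamma|+1)\Psi$ over $R(\X)$. Types that are not good have negative value. By Lemma~\ref{lem:design}(i), a good type has $Z_\gamma=1$ for at most one probe of each clause. If it has such a probe for every clause, then the places under its order define a satisfying assignment. Conversely, by Lemma~\ref{lem:design}(ii), a satisfying assignment gives a good type with such a probe for every clause. So the maximum equals the number of clauses exactly when the instance is satisfiable. This solves $\kappa$-SAT in time $2^{(1-\varepsilon+o(1))\nu}$ for every $\kappa$, which contradicts SETH. \qed

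\end{document}
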